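# Maximal $L_p$–$L_q$ regularity for parabolic systems with a rough mass matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piasecki, Shibata and Zatorska proved maximal $L_p$–$L_q$ regularity for the Neumann problem for $R\,\partial_tu-\operatorname{div}(B\nabla u)=F$ when $R$ is symmetric, independent of time, Hölder continuous and weakly differentiable. We remove all four assumptions. It suffices that $R$ be bounded and accretive, with $\partial_tR$ small on small cubes in a scale-invariant negative Sobolev norm. This admits every measurable $R(x)$. It also admits every density, bounded above and below, that is transported by a velocity in the Serrin class $L_\alpha(L_\beta)$, $2/\alpha+N/\beta\le1$, $\beta>N$. We show that the threshold $2/\alpha+N/\beta=1$ is sharp for every $p=q\neq2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a uniformly $C^2$ domain, possibly unbounded, with outer normal $\nu$. Let $\Omega_T=(0,T)\times\Omega$ with $T<\infty$. For $u:\Omega_T\to\mathbb C^n$ and $n\times n$ matrix functions $R,B$, consider
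$$R\,\partial_tu-\operatorname{div}(B\nabla u)=F,\qquad B\,\partial_\nu u=G\ \text{ on }\partial\Omega,\qquad u(0)=u_0. \tag{1.1}$$

### 1.1 Known results

* Piasecki, Shibata and Zatorska [PSZ, Theorem 6] proved maximal $L_p$–$L_q$ regularity for (1.1). Their $R,B$ are time independent, symmetric, uniformly positive, bounded and Hölder continuous, with $\nabla R,\nabla B\in L_{q_0}$ for some $q_0>N$. Their proof uses $q\le q_0$. The statement omits this restriction, but it is necessary (Remark 10).
* General boundary problems are treated by Denk, Hieber and Prüss [DHP] for continuous coefficients, and by Dong and Gallarati [DG] for VMO coefficients. The theory of Krylov, Kim and Dong [Kr1, KK, DK] allows coefficients that are merely measurable in time or, for scalar equations, in one space direction. Applied to $\rho\,\partial_t-\Delta$, these results need small mean oscillation of $\rho$ in all variables but one.
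* For a measurable coefficient $\rho(x)$ that is scalar and independent of time, heat kernel methods apply. See McIntosh and Nahmod [MN], Duong and Ouhabaz [DO], and Xu [X] for the Lamé system.
* For a general measurable $\rho(t,x)$, the estimates hold for exponents near $2$; see Krylov [Kr2] and Danchin and Mucha [DM, Theorem 4.1]. Dong and Li [DL], extending [Kr2], recently showed that they can fail for every exponent other than $2$. The maximal regularity approach to compressible flows with discontinuous density in [DFP, FM] assumes that the density is uniformly close to a constant.

### 1.2 Results

A *cube* of radius $r$ is a set $Q=Q_r(t_0,x_0)=(t_0-r^2,t_0+r^2)\times(x_0+(-r,r)^N)$. We write $kQ=Q_{kr}(t_0,x_0)$ and $Q_r=Q_r(0,0)$, and $(f)_Q$ is the mean of $f$ over $Q$. Put
$$Du=(\partial_tu,\nabla^2u).$$
The space $W^{1,2}_s$ consists of the functions with $u,\nabla u,Du\in L_s$.

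For bounded matrix functions on an open set $U\subset\mathbb R^{1+N}$, define
$$\tau(R;Q)=|Q|^{-1/2}\sup\Big\{\Big|\int R\,\partial_t\varphi\Big|:\ \varphi\in C_c^\infty(Q\cap U)\text{ scalar},\ \|D\varphi\|_{2}\le1\Big\},$$
$$\sigma(R;Q)=\inf_{S=S(t)}\frac1{|Q|}\int_{Q\cap U}|R-S|,\qquad \operatorname{osc}(B;Q)=\inf_{B_0\text{ constant}}\frac1{|Q|}\int_{Q\cap U}|B-B_0|.$$
These three quantities are seminorms in the coefficient. They vanish on constants, are invariant under parabolic scaling, and are bounded by the quadratic mean of the coefficient on $Q$.

The quantity $\sigma$ is Krylov's oscillation in $x$. The new quantity $\tau$ measures $\partial_tR$ in the dual of $W^{1,2}_2$. Set
$$\omega(R;Q)=\min\{\tau(R;Q),\sigma(R;Q)\}.$$

We study
$$\mathcal Lu=R\,\partial_tu-B\Delta u-\sum_jb_j\partial_ju,$$
with measurable coefficients depending on $(t,x)$. The operator in (1.1) is the case $b_j=\partial_jB$. The hypotheses, with $U=\Omega_T$, are as follows.

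**(H1)** $|R|,|B|\le\Lambda$, $\ \operatorname{Re}\langle R\eta,\eta\rangle\ge\Lambda^{-1}|\eta|^2$ for $\eta\in\mathbb C^n$, and $B=B^*\ge\Lambda^{-1}I$.

**(H2)** For some $r_0>0$, every cube of radius at most $r_0$ satisfies $\omega(R;Q)\le\delta$ and $\operatorname{osc}(B;Q)\le\delta$.

**(H3)** For each $\varepsilon>0$ there is $C_\varepsilon$ such that $\||b_j(t)|\phi\|_q\le\varepsilon\|\nabla\phi\|_q+C_\varepsilon\|\phi\|_q$ for all $j$, all $\phi\in H^1_q(\Omega)$ and a.e. $t$.

We call $L=\sum B^{jk}\partial_j\partial_k$ *admissible* if the matrices $B^{jk}=B^{kj}$ are Hermitian, $|B^{jk}|\le\Lambda$, and
$$B(\xi):=\sum B^{jk}\xi_j\xi_k\ge\Lambda^{-1}|\xi|^2I.$$
Examples are $B\Delta$ and the Lamé operator.

For a Muckenhoupt weight $w\in A_p(\mathbb R)$, let
$$\mathbb F=L_p((0,T),w;L_q(\Omega)^n),\qquad \mathbb E=\{u:\ u,\nabla u,Du\in L_p((0,T),w;L_q(\Omega))\},$$
$$\mathbb E_0=\{u\in\mathbb E:\ u(0)=0,\ \partial_\nu u=0\},\qquad \mathbb G=L_p(\mathbb R;H^1_q(\Omega)^n)\cap H^{1/2}_p(\mathbb R;L_q(\Omega)^n).$$

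**Theorem 1.** *Let $1<p,q<\infty$, $w\in A_p(\mathbb R)$ and $\Lambda\ge1$. There is $\delta>0$, depending only on $N,n,\Lambda,p,q,[w]_{A_p}$, such that (H1)–(H3) imply the following.*

*(a) The operator $\mathcal L:\mathbb E_0\to\mathbb F$ is an isomorphism.*

*(b) Let $w=1$ and $2/p+1/q\ne1$. Let $F\in\mathbb F$, $g\in\mathbb G$ and $u_0\in B^{2-2/p}_{q,p}(\Omega)^n$, with $\partial_\nu u_0=g(0)$ on $\partial\Omega$ if $2/p+1/q<1$. Then the problem $\mathcal Lu=F$, $\partial_\nu u=g$, $u(0)=u_0$ has a unique solution $u\in\mathbb E$, and*
$$\|u\|_{\mathbb E}\le C\big(\|F\|_{\mathbb F}+\|g\|_{\mathbb G}+\|u_0\|_{B^{2-2/p}_{q,p}}\big).$$

*(c) If $\Omega=\mathbb R^N$, then (a) holds with $B\Delta$ replaced by any admissible $L$ whose coefficients satisfy the condition on $B$ in (H2).*

*The constants depend on the coefficients only through $\Lambda$, $r_0$ and the numbers $C_\varepsilon$.*

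Let $\mathcal V$ be the class of bounded $R$ on $\Omega_T$ for which $\tau(R;Q)\to0$ uniformly as the radius of $Q$ tends to $0$. Define VMO in the same way using $\operatorname{osc}$. A member of $\mathcal V$ satisfies the condition on $R$ in (H2) for every $\delta$, hence for all $p,q,w$.

**Proposition 2.** *The class $\mathcal V$ contains the following bounded functions.*

*(i) Every measurable $R=R(x)$, and every $R\in\mathrm{VMO}$.*

*(ii) Every distributional solution of $\partial_tR+\sum_j\partial_jV_j=V_0$ in $\Omega_T$, where*
$$V_1,\dots,V_N\in L_\alpha(0,T;L_\beta),\qquad \tfrac2\alpha+\tfrac N\beta\le1,\quad\beta>N,$$
$$V_0\in L_{\alpha_0}(0,T;L_{\beta_0}),\qquad \tfrac2{\alpha_0}+\tfrac N{\beta_0}\le2,\quad\alpha_0<\infty,\quad\beta_0\ge2.$$

*(iii) Every $R=\mathcal R(\rho,h)$ with $\mathcal R$ continuous, $h$ a bounded VMO vector function, and $\rho$ a bounded renormalized solution of $\partial_t\rho+\operatorname{div}(\rho v)=0$. Here $v\in L_\alpha(L_\beta)$ and $\operatorname{div}v\in L_{\alpha_0}(L_{\beta_0})$, with exponents as in (ii).*

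**Corollary 3.** *Assume (H1) and $R\in\mathcal V$. Let $B=B(x)$ and $\nabla B\in L_{q_0}(\Omega)$, where either $q_0>N$ and $1<q\le q_0$, or $q_0=N>q>1$. Then, for every $1<p<\infty$ with $2/p+1/q\neq1$, problem (1.1) has the unique solvability and the estimate of Theorem 1(b), with $G\in\mathbb G$ and $g=B^{-1}G$.*

**Theorem 4 (sharpness).** *Let $1<q<\infty$, $q\ne2$. There are a scalar function $\rho$, bounded above and below by positive constants, and a vector field $v$ on $\Omega_T$ with the following properties.*

* *Both are smooth away from one point, and $\partial_t\rho+\operatorname{div}(\rho v)=0$ in $\Omega_T$.*
* *$v\in L_\alpha(0,T;L_\beta)$ for all $\alpha,\beta\in[1,\infty]$ with $2/\alpha+N/\beta>1$.*
* *No estimate $\|\partial_tu\|_q\le C\|\rho\,\partial_tu-\Delta u\|_q$ holds on $C_c^\infty(\Omega_T)$.*

The critical endpoint $(\alpha,\beta)=(\infty,N)$ is not decided here.

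### 1.3 What is new

Corollary 3 contains the maximal regularity theorem of [PSZ] and requires no regularity of $R$ in any space direction. The main novelty is that such a coefficient may also depend on time.

To my knowledge, the condition on $\tau$ and the resulting estimates for transported coefficients are new even for the scalar equation $\rho\,\partial_tu-\Delta u=f$ on $\mathbb R^N$. The density may have arbitrarily large jumps across arbitrary measurable sets. The velocity need not generate a flow, so Lagrangian coordinates are not available.

Failure of the estimates for general measurable coefficients is due to Dong and Li [DL]. Theorem 4 adds that failure persists under transport by velocities in every supercritical class.

The key step is Lemma 6. When $\tau\to0$, the coefficients converge only weakly, and $\nabla^2u$ need not converge strongly. Nevertheless $\partial_tu$ does, by a compensated compactness argument in the spirit of Murat and Tartar. We combine this with the level-set method of Caffarelli and Peral [CP] and Shen [S], with duality, and with extrapolation as in [DK].

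### 1.4 Standard facts

We use the classical multiplier theorems, interior estimates for constant-coefficient elliptic systems, basic $A_p$ theory, and the following facts. A weight $w(t)$ is also regarded as a weight on $\mathbb R^{1+N}$, and $\|\cdot\|_{q,w}$ is the norm of $L_q(w)$.

**(F1)** Fix a cube. For $u\in W^{1,2}_s$ there is an affine function $\ell(x)$ with $\|u-\ell\|_{W^{1,2}_s}\le C\|Du\|_s$. The map $u\mapsto(u,\nabla u)$ is compact from $W^{1,2}_s$ to $L_m$ if $1/s-1/m<1/(N+2)$.

**(F2)** Let $\mathcal Hg(t)=\int_{-\infty}^te^{(t-t')\Delta}g(t')\,dt'$. Then $D\mathcal H$ is a parabolic Calderón–Zygmund operator, bounded on $L_q(w)$ for $w\in A_q(\mathbb R)$. It preserves the class $Z_T$ of functions that vanish for $t<T$.

**(F3)** (Rubio de Francia extrapolation, [DK, Theorem 2.5].) Given $p,q\in(1,\infty)$ and $w\in A_p(\mathbb R)$, there is $W=W(p,q,[w]_{A_p})$ with the following property. If two functions on $\mathbb R$ satisfy $\|\phi\|_{L_q(\tilde w)}\le C_0\|\psi\|_{L_q(\tilde w)}$ whenever $[\tilde w]_{A_q}\le W$, then $\|\phi\|_{L_p(w)}\le4C_0\|\psi\|_{L_p(w)}$.

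**(F4)** Theorem 1(b) holds for $\mathcal L=\partial_t-\Delta$. This is the case $R=B=I$ of [PSZ, Theorem 6].

## 2. Examples of coefficients

*Proof of Proposition 2.* (i) We have $\int S(x)\,\partial_t\varphi=0$ for every bounded $S(x)$. Hence $\tau(R;Q)=\tau(R-S;Q)$, and this is at most the quadratic mean of $R-S$. Take $S=R$ in the first case, and the mean of $R$ over $Q\cap\Omega_T$ in the second.

(ii) Since $T<\infty$ and $\beta>N$, we may assume $\alpha<\infty$. Extend all $V_j$ by zero and write $V=(V_1,\dots,V_N)$. Let $Q$ have radius $r$ and time interval $J$. A test function in the definition of $\tau$ satisfies $\|\nabla\varphi\|_2\le Cr$ and $\sup_t\|\varphi(t)\|_2\le Cr$. The equation and Hölder's inequality give
$$\begin{aligned}\tau(R;Q)&\le Cr^{-N/2}\big(\|V\|_{L_2(Q)}+\|V_0\|_{L_1L_2(Q)}\big)\\&\le Cr^{1-\frac2\alpha-\frac N\beta}\|V\|_{L_\alpha(J;L_\beta)}+Cr^{2-\frac2{\alpha_0}-\frac N{\beta_0}}\|V_0\|_{L_{\alpha_0}(J;L_{\beta_0})}.\end{aligned}$$
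This tends to zero uniformly as $r\to0$, by absolute continuity of the time integrals.

(iii) The class $\mathcal V$ is a closed subspace of $L_\infty$. It is stable under multiplication by a bounded scalar function $a\in\mathrm{VMO}$, because
$$\tau(aR;Q)\le\|a\|_\infty\tau(R;Q)+C\|R\|_\infty\big(\|a\|_\infty\operatorname{osc}(a;Q)\big)^{1/2}.$$
A renormalized solution satisfies $\partial_t\rho^k+\operatorname{div}(\rho^kv)=(1-k)\rho^k\operatorname{div}v$. So $\rho^k\in\mathcal V$ by (ii), and every polynomial in $(\rho,h)$ lies in $\mathcal V$. The Weierstrass theorem completes the proof. ∎

*Proof of Corollary 3 from Theorem 1.* For small $r$, Poincaré's inequality gives
$$\operatorname{osc}(B;Q_r(t_0,x_0))\le Cr^{1-N/q_0}\|\nabla B\|_{L_{q_0}(\Omega\cap\{|x-x_0|<Cr\})},$$
which tends to zero uniformly. So (H2) holds.

If $q_0>N$, then (H3) for $b_j=\partial_jB$ follows from the Hölder and Gagliardo–Nirenberg inequalities. If $q_0=N>q$, split $\nabla B$ into a bounded part and a part that is small in $L_N$, and use Sobolev's inequality.

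By (H3), multiplication by $B^{\pm1}$ is bounded on $H^1_q$ as well as on $L_q$, hence on $\mathbb G$. Theorem 1(b) now applies. ∎

## 3. Compactness of the time derivative

In this section $L$ is admissible with **constant** coefficients, and $R$ is measurable and satisfies (H1).

Since $B(\xi)$ is Hermitian, Plancherel's theorem gives
$$\operatorname{Re}\int\langle Lu,\partial_tu\rangle=0\qquad\text{for }u\in W^{1,2}_2(\mathbb R^{1+N}). \tag{3.1}$$
Pairing $R\partial_tu-Lu$ with $\partial_tu$ therefore bounds $\|\partial_tu\|_2$. Since $\|\nabla^2u\|_2\le C\|Lu\|_2$, we obtain
$$\|Du\|_2\le C\|R\partial_tu-Lu\|_2. \tag{3.2}$$

Suppose that $h\in W^{1,2}_2(Q'')$ solves $R\partial_th=Lh$, and let $\zeta\in C_c^\infty(Q'')$ be real. Applying (3.2) to $\zeta^2h$ gives
$$\|\zeta^2Dh\|_2\le C\big(\|\zeta\nabla h\|_2+\|h\|_{L_2(Q'')}\big).$$
Integration by parts gives $\|\zeta\nabla h\|_2\le\varepsilon\|\zeta^2\Delta h\|_2+C_\varepsilon\|h\|_{L_2(Q'')}$. Hence
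$$\|h\|_{W^{1,2}_2(Q')}\le C\|h\|_{L_2(Q'')}\qquad\text{for }Q'\Subset Q''. \tag{3.3}$$

**Lemma 5.** *Let $S$ satisfy the conditions on $R$ in (H1), and let it depend only on $x$ or only on $t$. If $h\in W^{1,2}_2(Q_2)$ and $S\partial_th=Lh$, then*
$$\|\partial_th\|_{L_\infty(Q_1)}+\|Lh\|_{L_\infty(Q_1)}\le C(N,n,\Lambda)\,\|Dh\|_{L_2(Q_2)}.$$

*Proof.* By (F1) and homogeneity, it suffices to prove a uniform bound when $\|h\|_{W^{1,2}_2(Q_2)}\le1$. By the equation, it is enough to bound one of the two terms.

Let $S=S(t)$. Difference quotients in $x$ solve the same equation. Repeated use of (3.3) bounds every spatial derivative of $h$ in $W^{1,2}_2(Q_1)$. Sobolev's embedding then bounds $\nabla^2h$.

Let $S=S(x)$. Difference quotients in $t$ and (3.3) bound every $\partial_t^kh$ in $W^{1,2}_2(Q_{3/2})$. So the functions $h_k=\partial_t^kh(t,\cdot)$ are bounded in $H^2_2((-\frac32,\frac32)^N)$ by constants $C_k$, uniformly for $|t|<1$. They satisfy
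$$Lh_k=Sh_{k+1}.$$
If $h_k$ and $h_{k+1}$ are bounded in $L_s$ on a spatial cube, interior elliptic regularity bounds $h_k$ in $H^2_s$ on a smaller one. It is then bounded in $L_m$ there whenever $1/s-1/m<2/N$. Starting from $s=2$, finitely many such steps bound $h_1$ in $L_\infty((-1,1)^N)$. ∎

**Lemma 6.** *There is $K=K(N,n,\Lambda)$ with the following property. For each $\varepsilon>0$ there is $\delta=\delta(N,n,\Lambda,\varepsilon)>0$ such that, if $u\in W^{1,2}_2(2Q)$, $\lambda>0$ and*
$$\omega(R;2Q)\le\delta,\qquad(|Du|^2)_{2Q}\le\lambda^2,\qquad(|R\partial_tu-Lu|^2)_{2Q}\le\delta^2\lambda^2,$$
*then $|Q\cap\{|\partial_tu|>K\lambda\}|\le\varepsilon|Q|$.*

*Proof.* By scaling, take $Q=Q_1$ and $\lambda=1$. Consider sequences $R_k,L_k,u_k$ satisfying the hypotheses with $\delta=1/k$. It suffices to show that $|Q_1\cap\{|\partial_tu_k|>K\}|\to0$ along a subsequence, with $K$ depending only on $N,n,\Lambda$. We pass to subsequences freely.

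By (F1), after subtracting affine functions of $x$, we have $u_k\rightharpoonup h$ in $W^{1,2}_2(Q_2)$. The differences $v_k=u_k-h$ satisfy $v_k,\nabla v_k\to0$ in $L_2$. We may assume $L_k\to L$, so that
$$f_k:=R_k\partial_tu_k-Lu_k\to0\quad\text{in }L_2(Q_2).$$
We may also assume that one of the following two cases holds.

*Case 1: $\tau(R_k;Q_2)\to0$.* Put $A_k=R_k$, $X=\partial_t$, $Y=L$, and let $A$ be the weak-* limit of $A_k$. Then $\partial_tA=0$, so $A=A(x)$. Consequently
$$\Big|\int(A_k-A)\,\partial_t\varphi\Big|\le o(1)\|D\varphi\|_2,$$
uniformly over scalar $\varphi\in W^{1,2}_2$ with compact support in $Q_2$.

*Case 2: $\sigma(R_k;Q_2)\to0$.* Put $A_k=R_k^{-1}$, $X=L$, $Y=\partial_t$, and let $A$ be the weak-* limit of $A_k$. If $S_k(t)$ is the spatial mean of $R_k$, then $A_k-S_k^{-1}\to0$ in $L_2$. So $A=A(t)$. For the same test functions,
$$\Big|\int(A_k-A)\,\partial_i\partial_j\varphi\Big|=\Big|\int(A_k-S_k^{-1})\,\partial_i\partial_j\varphi\Big|\le o(1)\|D\varphi\|_2.$$

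In both cases $A_k$ and $A$ are bounded by $\Lambda$ and have real part at least $\Lambda^{-3}I$. Moreover, $A_kXu_k-Yu_k\to0$ in $L_2$.

For $\zeta\in C_c^\infty(Q_2)$ we have $X(\zeta v_k)-\zeta Xv_k\to0$ in $L_2$, and likewise for $Y$. Apply the displayed bounds entry by entry, taking for $\varphi$ the components of $\zeta v_k$ and their complex conjugates. This gives
$$(A_k-A)Xv_k\rightharpoonup0,\qquad(A_k-A)^*Xv_k\rightharpoonup0 \tag{3.4}$$
in distributions. Both sequences are bounded in $L_2(Q_2)$, so they converge weakly there.

By the first limit in (3.4),
$$A_kXu_k=A_kXh+AXv_k+(A_k-A)Xv_k\rightharpoonup AXh.$$
Thus $AXh=Yh$. Apply Lemma 5 with $S=A$ in Case 1 and $S=A^{-1}$ in Case 2, and with $\Lambda^5$ in place of $\Lambda$. It gives $|Xh|\le K_0(N,n,\Lambda)$ on $Q_1$.

Now take a real $\zeta\in C_c^\infty(Q_2)$ equal to $1$ on $Q_1$. Subtracting the equations for $u_k$ and $h$ gives
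$$A_kX(\zeta v_k)-Y(\zeta v_k)=-\zeta(A_k-A)Xh+o(1)\quad\text{in }L_2.$$
Pair this with $X(\zeta v_k)$ and take real parts. The term containing $Y$ vanishes by (3.1), so
$$\Lambda^{-3}\|X(\zeta v_k)\|_2^2\le\Big|\int\big\langle\zeta^2Xh,\,(A_k-A)^*Xv_k\big\rangle\Big|+o(1).$$
The right side tends to zero by the second limit in (3.4). Hence $Xu_k\to Xh$ strongly in $L_2(Q_1)$.

In both cases $|\partial_tu_k|\le\Lambda(|Xu_k|+|f_k|)$. The claim follows with $K=\Lambda(K_0+1)$. ∎

## 4. The whole space

A pair $(R,L)$ on $\mathbb R^{1+N}$ is called *$\delta$-regular* if $R$ satisfies (H1), $L$ is admissible, and $\omega(R;Q)\le\delta$ and $\operatorname{osc}(B^{jk};Q)\le\delta$ for **all** cubes. Every pair on the segment from $(I,\Delta)$ to a $\delta$-regular pair is again $\delta$-regular.

**Theorem 7.** *Let $1<q<\infty$ and $W\ge1$. There are $\delta_*,C>0$, depending only on $N,n,\Lambda,q,W$, such that*
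$$\|1_{t<T}\,Du\|_{q,w}\le C\|1_{t<T}\,(R\partial_tu-Lu)\|_{q,w} \tag{4.1}$$
*whenever $(R,L)$ is $\delta_*$-regular, $[w]_{A_q(\mathbb R)}\le W$, $T\le\infty$, and $u,\nabla u,Du\in L_q(w)$.*

Let $M$ be the uncentered maximal operator over cubes, and put $M_sF=(M|F|^s)^{1/s}$. We need a version of the level-set argument of [CP, S].

**Lemma 8.** *Let $w\in A_q(\mathbb R)$ and $s\ge1$. Suppose that $M_s$ is bounded on $L_q(w)$, and that $w(E)\le C(|E|/|Q|)^\theta w(Q)$ for $E\subset Q$. Let $F_0,F_1,F_2\in L_q(w)$ be nonnegative, with $F_0\le F_1$. Suppose that for some $K\ge1$ and $\gamma,\varepsilon>0$, and for all cubes $Q$ and all $\lambda>0$,*
$$(F_1^s)_{2Q}\le\lambda^s\ \text{ and }\ (F_2^s)_{2Q}\le(\gamma\lambda)^s\quad\Longrightarrow\quad|Q\cap\{F_0>K\lambda\}|\le\varepsilon|Q|.$$
*Then, with $C$ independent of $K,\gamma,\varepsilon$,*
$$\|F_0\|_{q,w}\le CK\big(\varepsilon^{\theta/q}\|F_1\|_{q,w}+\gamma^{-1}\|F_2\|_{q,w}\big).$$

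*Proof.* The open set $E=\{M_sF_1>\lambda\}$ has finite $w$-measure. It is therefore the disjoint union of the maximal half-open dyadic parabolic cubes that it contains. Outside $E$ we have $F_0\le\lambda$ almost everywhere.

Let $Q$ be one of these cubes. Its parent lies in $4Q$ and contains a point outside $E$. Hence $(F_1^s)_{2Q}\le(c\lambda)^s$ with $c=2^{N+2}$. Either $Q\subset\{M_sF_2>\gamma\lambda\}$, or the hypothesis applies to $Q$ at level $c\lambda$. Summing over the cubes gives
$$w(\{F_0>cK\lambda\})\le C\varepsilon^\theta w(\{M_sF_1>\lambda\})+w(\{M_sF_2>\gamma\lambda\}).$$
Multiply by $\lambda^{q-1}$, integrate, and use the boundedness of $M_s$. ∎

*Proof of Theorem 7.* Write $f=R\partial_tu-Lu$. Until the last step we take $T=\infty$ in (4.1). By density we may then assume that $u$ is a Schwartz function.

**Step 1: constant $L$, $w=1$, $q\ge2$.** The case $q=2$ is (3.2). For $q>2$, Lemma 6 allows us to apply Lemma 8 with $s=2$, $\theta=1$ and $(F_0,F_1,F_2)=(|\partial_tu|,|Du|,|f|)$. For $\delta_*$ small in terms of $\varepsilon$, we get
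$$\|\partial_tu\|_q\le C\varepsilon^{1/q}\|Du\|_q+C(\varepsilon)\|f\|_q,$$
where the first constant does not depend on $\varepsilon$. By Mikhlin's theorem,
$$\|\nabla^2u\|_q\le C\|Lu\|_q\le C(\|\partial_tu\|_q+\|f\|_q). \tag{4.2}$$
Choosing $\varepsilon$ small proves (4.1).

**Step 2: constant $L$, $w=1$, $q<2$.** Let $\mathcal P=\partial_t(\partial_t-L)^{-1}$ be the Fourier multiplier with symbol $i\xi_0(i\xi_0+B(\xi))^{-1}$. It is bounded on $L_s$ for $1<s<\infty$.

If $\hat g\in C_c^\infty(\mathbb R^{1+N}\setminus\{0\})$, then $(\partial_t-L)^{-1}g$ is a Schwartz function. Applying Step 1 to it gives
$$\|g\|_{q'}\le C\|g+\mu(R-I)\mathcal Pg\|_{q'},\qquad0\le\mu\le1.$$
By density and the method of continuity, $I+(R-I)\mathcal P$ is invertible on $L_{q'}$, and its inverse has norm at most $C$.

The coefficient $R(-t,x)^*$ satisfies the same hypotheses as $R$. Conjugation by the time reflection turns $\mathcal P$ into $\mathcal P^*$. Hence $I+(R^*-I)\mathcal P^*$ is invertible on $L_{q'}$. Its adjoint $I+\mathcal P(R-I)$ is therefore invertible on $L_q$, with the same bound.

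Since $(\partial_t-L)u=f-(R-I)\partial_tu$, we have
$$\big(I+\mathcal P(R-I)\big)\partial_tu=\mathcal Pf.$$
Thus $\|\partial_tu\|_q\le C\|f\|_q$, and (4.2) gives (4.1).

**Step 3: estimates imply causal solvability.** By (F2), the operator $\mathcal T=(R\partial_t-L)\mathcal H$ is bounded on $L_q(w)$ and preserves each $Z_T$. Suppose that (4.1), with $T=\infty$, is known along the segment from $(I,\Delta)$ to $(R,L)$.

Finite sums of products $a(t)\phi(x)$, with $a\in C_c^\infty(\mathbb R)$ and $\hat\phi\in C_c^\infty(\mathbb R^N\setminus\{0\})$, are dense in $L_q(w)$. The operator $\mathcal H$ maps them to Schwartz functions. Hence
$$\|g\|_{q,w}\le C\|((1-\mu)I+\mu\mathcal T)g\|_{q,w},\qquad g\in L_q(w),\quad0\le\mu\le1.$$
By the method of continuity, $\mathcal T$ is invertible on $L_q(w)$ and on each $Z_T\cap L_q(w)$. If the unweighted estimate is known for two exponents $s_0,s_1$, the same argument applies on $Z_T\cap L_{s_0}\cap L_{s_1}$.

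**Step 4: weights and variable $L$.** By $A_q$ theory, the assumptions on $w$ in Lemma 8 hold with some $s\in(1,q)$ and $\theta\in(0,1]$. These numbers and the associated constants depend only on $N,q,W$. Fix $s_0\in(1,s)$ and $s_1>q/\theta$.

We verify the remaining hypothesis of Lemma 8 for $F_0=F_1=|Du|$ and $F_2=|f|$. By scaling, take $Q=Q_1$ and $\lambda=1$. So we assume
$$(|Du|^s)_{Q_2}\le1,\qquad(|f|^s)_{Q_2}\le\gamma^s\le1.$$
Let $L_0$ have the coefficients $(B^{jk})_{Q_2}$, and put $f_0=R\partial_tu-L_0u$. This function is bounded, and Hölder's inequality gives
$$\|f_0\|_{L_{s_0}(Q_2)}\le C\eta,\qquad\eta:=\gamma+\delta_*^{1/s_0-1/s}\le2.$$

Apply Steps 1–3 to $(R,L_0)$. They give $g\in Z_{-4}\cap L_{s_0}\cap L_{s_1}$ such that $v=\mathcal Hg\in W^{1,2}_{s_1}(Q_2)$ satisfies
$$R\partial_tv-L_0v=f_01_{Q_2},\qquad\|Dv\|_{s_0}\le C\eta.$$
For a suitable affine function $\ell(x)$, the function $h=u-v-\ell$ lies in $W^{1,2}_{s_1}(Q_2)$, solves $R\partial_th=L_0h$ there, and satisfies $\|h\|_{W^{1,2}_{s_0}(Q_2)}\le C$.

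Let $Q'\Subset Q''\subset Q_2$, and let $s_0\le m<\tilde m\le s_1$ with $1/m-1/\tilde m<1/(N+2)$. Apply Steps 1–2 to $h$ times a cutoff function, and then use (F1):
$$\|h\|_{W^{1,2}_{\tilde m}(Q')}\le C\big\||h|+|\nabla h|\big\|_{L_{\tilde m}(Q'')}\le C\|h\|_{W^{1,2}_m(Q'')}.$$
A fixed finite number of these steps gives $\|Dh\|_{L_{s_1}(Q_1)}\le C$. Only finitely many exponents are used, so one small $\delta_*$ serves for all of them. The constants do not change when $\delta_*$ is decreased.

For $K\ge1$, Chebyshev's inequality now gives
$$|Q_1\cap\{|Du|>K\}|\le C(K^{-s_1}+\eta^{s_0})\le2CK^{-s_1},$$
provided that $\gamma$ and $\delta_*$ are small in terms of $K$. By Lemma 8,
$$\|Du\|_{q,w}\le CK^{1-s_1\theta/q}\|Du\|_{q,w}+CK\gamma^{-1}\|f\|_{q,w}.$$
Since $s_1\theta>q$, we can first choose $K$ so that the first term is absorbed, and then choose $\gamma$ and $\delta_*$. This proves (4.1) for $T=\infty$.

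**Step 5: finite $T$.** By Steps 3 and 4, $Du=D\mathcal H\,\mathcal T^{-1}f$, and this operator preserves $Z_T$. So $Du=D\mathcal H\,\mathcal T^{-1}(1_{t<T}f)$ on $\{t<T\}$, which gives (4.1). ∎

## 5. Proof of Theorem 1

We first show how to extend coefficients from a cube to the whole space.

**Lemma 9.** *For each $\delta_*>0$ there is $\kappa=\kappa(N,n,\Lambda,\delta_*)\in(0,1)$ with the following property. Suppose that $(R,L)$ is defined on $Q_r(z_0)$ and satisfies the conditions for $\delta_*/2$-regularity on all cubes contained in $Q_r(z_0)$. Then it agrees on $Q_{\kappa r}(z_0)$ with a $\delta_*$-regular pair on $\mathbb R^{1+N}$.*

*Proof.* Take $Q_r(z_0)=Q_1$, and put $|z|=\max\{|t|^{1/2},|x_1|,\dots,|x_N|\}$. For $0<\eta\le1/2$ let
$$\zeta(z)=\min\{1,\ \eta\log_+(\eta/|z|)\}.$$
This function vanishes outside $Q_\eta$ and equals $1$ on $Q_\kappa$, where $\kappa=\eta e^{-1/\eta}$. Since $\log|z|$ belongs to parabolic BMO, we have $(|\zeta-(\zeta)_Q|^2)_Q^{1/2}\le C\eta$ for every cube.

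Put $\tilde R=I+\zeta(R-I)$ and $\tilde L=\Delta+\zeta(L-\Delta)$. The ellipticity conditions persist by convexity.

If $Q\subset Q_1$, then $\tilde R$ differs from $I+(\zeta)_Q(R-I)$ by at most $C\eta$ in quadratic mean. So $\omega(\tilde R;Q)\le\omega(R;Q)+C\eta$.

If $Q\not\subset Q_1$, then either $\zeta=0$ on $Q$, or $Q$ has radius at least $1/4$. In both cases $\omega(\tilde R;Q)\le C(\zeta^2)_Q^{1/2}\le C\eta$.

The same estimates hold for the oscillation of the coefficients of $\tilde L$. Choose $\eta$ with $C\eta\le\delta_*/2$. ∎

Now take $W$ from (F3), then $\delta_*$ from Theorem 7, and then $\kappa$ from Lemma 9. The number $\delta<1$ is chosen in Step 3 below.

**Step 1: extension in time.** Extend $R$ and $B$ to $\mathbb R\times\Omega$ as even, $2T$-periodic functions of $t$. We claim that (H2) holds for $U=\mathbb R\times\Omega$, with $C\delta$ in place of $\delta$ and $\frac12\min\{r_0,\sqrt T\}$ in place of $r_0$.

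Only cubes that cross a plane $t=kT$ need attention. Such a cube lies in a cube $Q$ of twice the radius centered on that plane, and this enlargement costs a dimensional factor. Suppose the plane is $t=0$; the others are treated in the same way.

The claim for $\sigma$ and $\operatorname{osc}$ follows by symmetry. For $\tau$, observe that
$$\int R\,\partial_t\varphi=\int_{t>0}R\,\partial_t\psi,\qquad\psi(t,x)=\varphi(t,x)-\varphi(-t,x).$$
Since $\psi(0,\cdot)=0$, the restriction of $\psi$ to $t>0$ is a $W^{1,2}_2$-limit of functions in $C_c^\infty(Q\cap\Omega_T)$. This proves the claim.

**Step 2: a chart that preserves the normal direction.** Fix a boundary point. After a rigid motion it is the origin, and in a ball of uniform radius $\Omega=\{x_N>a(x')\}$. Here $a(0)=0$, $\nabla a(0)=0$ and $|\nabla^2a|\le C_\Omega$. We write $C_\Omega$ for constants that may depend on the domain.

Let $\phi$ be a standard mollifier on $\mathbb R^{N-1}$, and put
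$$m(y)=\int\nabla a(y'+y_N\eta)\,\phi(\eta)\,d\eta,\qquad\Phi(y)=\big(y'-y_Nm(y),\ y_N+a(y')\big).$$
Then $|\nabla m|\le C_\Omega$ and $|\nabla^2m|\le C_\Omega/|y_N|$. It follows that $\Phi\in C^{1,1}$ with uniform bounds, and $\nabla\Phi(0)=I$.

On a ball of uniform radius, $\Phi$ is therefore a $C^{1,1}$ diffeomorphism, and $\Phi(y)\in\Omega$ exactly when $y_N>0$. Moreover, $\partial_N\Phi(y',0)=(-\nabla a(y'),1)$ is normal to $\partial\Omega$.

Put $\Psi(t,y)=(t,\Phi(y',|y_N|))$. We denote composition with $\Psi$ by a superscript $\sharp$.

**Step 3: the reflected coefficients.** Let $r_1$ be small in terms of $\Omega$, $r_0$ and $T$. Let $Q\subset Q_{r_1}(t_0,0)$ have radius $r$. The map $\Psi$ sends each half $Q^\pm=Q\cap\{\pm y_N>0\}$ diffeomorphically into $Q'\cap(\mathbb R\times\Omega)$, where $Q'$ is a single cube of radius $C_Nr$. A change of variables gives
$$\sigma(R^\sharp;Q)\le C\sigma(R;Q'),\qquad\operatorname{osc}(B^\sharp;Q)\le C\operatorname{osc}(B;Q').$$

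To estimate $\tau$, let $\varphi\in C_c^\infty(Q)$ with $\|D\varphi\|_2\le1$. Then $\|\nabla\varphi\|_2\le Cr$ and $\|\varphi\|_2\le Cr^2$. For $0<\varepsilon<1$, take a standard cutoff $\chi(y_N)$ that vanishes for $|y_N|\le\varepsilon r$ and equals $1$ for $|y_N|\ge2\varepsilon r$. By the Cauchy–Schwarz inequality,
$$\Big|\int R^\sharp(1-\chi)\,\partial_t\varphi\Big|\le C\varepsilon^{1/2}|Q|^{1/2}.$$

Transport the two pieces $\chi\varphi1_{Q^\pm}$ by $\Psi$. This gives functions $\psi^\pm\in W^{1,2}_2$ with compact support in $Q'\cap(\mathbb R\times\Omega)$, and
$$\|\partial_t\psi^\pm\|_2\le C,\qquad\|D\psi^\pm\|_2\le C\varepsilon^{-2}.$$
By mollification they may be used as test functions for $\tau(R;Q')$. We have
$$\int R^\sharp\chi\,\partial_t\varphi=\sum_\pm\int R\,\partial_t\psi^\pm\,|\det\nabla\Phi^{-1}|,$$
and the Jacobian differs from $1$ by at most $C_\Omega r_1$. Altogether,
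$$\tau(R^\sharp;Q)\le C\varepsilon^{-2}\tau(R;Q')+C\varepsilon^{1/2}+C_\Omega r_1.$$

One of $\tau(R;Q')$ and $\sigma(R;Q')$ is at most $C\delta$. Taking $\varepsilon=\delta^{2/5}$, we obtain in either case
$$\omega(R^\sharp;Q)+\operatorname{osc}(B^\sharp;Q)\le C\delta^{1/5}+C_\Omega r_1,\qquad C=C(N,n,\Lambda).$$
Fix $\delta$, and then $r_1$, so that the right side is at most $\delta_*/2$. We also require the number $C\delta$ from Step 1 to be at most $\delta_*/2$. By Lemma 9, $(R^\sharp,B^\sharp\Delta)$ agrees on $Q_{\kappa r_1}(t_0,0)$ with a $\delta_*$-regular pair.

**Step 4: the a priori estimate.** Let $\mathcal D=\{\phi\in H^2_q(\Omega)^n:\partial_\nu\phi=0\}$. Take $u\in C_c^\infty((0,\infty);\mathcal D)$, extended by zero to negative times, and put $f=R\partial_tu-B\Delta u$. Let $[\tilde w]_{A_q}\le W$ and $0<T'\le T$.

In a boundary chart, $\partial_N(u\circ\Phi)=0$ on $\{y_N=0\}$ by Step 2. So $u^\sharp(t)$ is locally in $H^2_q$ across this plane. The chain rule gives
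$$|R^\sharp\partial_tu^\sharp-B^\sharp\Delta u^\sharp|\le|f^\sharp|+C_\Omega r_1|\nabla^2u^\sharp|+C_\Omega|\nabla u^\sharp|.$$
Apply Theorem 7 to $\zeta u^\sharp$, where $\zeta\in C_c^\infty(Q_{\kappa r_1}(t_0,0))$ equals $1$ on $Q_{\kappa r_1/2}(t_0,0)$. After decreasing $r_1$ if necessary, the second-order error is absorbed.

At points whose distance from the boundary is bounded below, apply Lemma 9 and Theorem 7 directly, on cubes of a fixed smaller radius. We obtain $r_2>0$ such that, for every $z_0\in\mathbb R\times\overline\Omega$,
$$\int_{Q_{r_2}(z_0)\cap\Omega_{T'}}|Du|^q\,\tilde w\le C\int_{Q_1(z_0)\cap\Omega_{T'}}\big(|f|+|u|+|\nabla u|\big)^q\,\tilde w.$$

Sum these inequalities over a covering for which the cubes $Q_1(z_0)$ have bounded overlap. Then apply (F3) to the functions
$$1_{(0,T')}(t)\,\|Du(t)\|_q\qquad\text{and}\qquad1_{(0,T')}(t)\,\big(\|f(t)\|_q+\|u(t)\|_{H^1_q}\big).$$
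Next use (H3) and the inequality $\|\nabla\phi\|_q\le\varepsilon\|\nabla^2\phi\|_q+C(\varepsilon)\|\phi\|_q$ to absorb the first-order terms. The result is
$$\int_0^{T'}\big(\|\partial_tu\|_q+\|u\|_{H^2_q}\big)^pw\,dt\le C\|\mathcal Lu\|_{\mathbb F}^p+C\int_0^{T'}\|u\|_q^p\,w\,dt, \tag{5.1}$$
with $C$ independent of $T'$.

By Hölder's inequality,
$$\|u(T')\|_q^p\le\Big(\int_0^Tw^{-1/(p-1)}\,dt\Big)^{p-1}\int_0^{T'}\|\partial_tu\|_q^p\,w\,dt.$$
Combining this with (5.1) and Gronwall's lemma gives $\sup_{t\le T}\|u(t)\|_q\le C\|\mathcal Lu\|_{\mathbb F}$. Hence
$$\|u\|_{\mathbb E}\le C\|\mathcal Lu\|_{\mathbb F}. \tag{5.2}$$

The functions $u$ considered here are dense in $\mathbb E_0$. Indeed, extend an element of $\mathbb E_0$ by zero and convolve in time with a mollifier supported in $(\varepsilon,2\varepsilon)$. These convolutions converge in $\mathbb E$ because the initial value vanishes and $w\in A_p$. So (5.2) holds on all of $\mathbb E_0$.

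**Step 5: solvability.** The operators $(1-\mu)(\partial_t-\Delta)+\mu\mathcal L$, $0\le\mu\le1$, satisfy (H1)–(H3) uniformly. They are bounded from $\mathbb E$ to $\mathbb F$ and satisfy (5.2). By the method of continuity, it suffices to show that $\partial_t-\Delta:\mathbb E_0\to\mathbb F$ is onto.

Its range is closed by (5.2). By the reverse Hölder inequality for $w$, the space $L_{\tilde p}(0,T)$ embeds densely in $L_p((0,T),w)$ for large $\tilde p$. Applying (F4) with exponents $(\tilde p,q)$ shows that the range is dense. This proves (a).

For (b), let $u_1\in\mathbb E$ be the solution of the heat equation with data $g,u_0$ given by (F4). Then
$$u=u_1+\mathcal L^{-1}(F-\mathcal Lu_1)$$
is a solution and satisfies the stated estimate. Uniqueness follows from (a).

For (c), there is no boundary, so no charts or spatial reflections are needed. The remaining arguments apply unchanged to any admissible $L$. ∎

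## 6. Sharpness

The proof of Theorem 4 uses staircase laminates, as in [AFS]. Their realization by separate oscillations in $t$ and $x$ is the mechanism of Dong and Li [DL]. We give a short version that covers both $q>2$ and $q<2$, and then add the transport structure.

*Proof of Theorem 4.* **Step 1: laminates.** For real $u$, put $Zu=(\partial_tu,\Delta u)\in\mathbb R^2$. A *splitting* replaces an atom $m\delta_z$ by $m\vartheta\delta_{z'}+m(1-\vartheta)\delta_{z''}$. Here $0<\vartheta<1$, $z=\vartheta z'+(1-\vartheta)z''$, and $z'-z''$ is horizontal or vertical.

Let $\mu=\sum m_i\delta_{z_i}$ arise from $\delta_0$ by finitely many splittings. We claim that for each $\varepsilon>0$ there are $u\in C_c^\infty(Q_1)$ and disjoint open sets $O_i\subset Q_1$ with
$$Zu=z_i\text{ on }O_i,\qquad|O_i|\ge(1-\varepsilon)m_i|Q_1|,\qquad|Zu|\le C_\mu,$$
where $C_\mu$ does not depend on $\varepsilon$.

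We argue by induction, starting from $u=0$. Suppose that $Zu=z$ on an open set $O$ and that $z$ is to be split. Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, equal to $1$ on an open subset of nearly full measure.

For a horizontal splitting, add $j^{-1}\chi\,a(jt)$ to $u$. For a vertical splitting, add $j^{-2}\chi\,a(jx_1)$. Here $a$ is smooth and periodic. Its derivative $a'$, respectively $a''$, is a slight mollification of a step function of mean zero. That step function takes the relevant coordinates of $z'-z$ and $z''-z$ on fractions $\vartheta$ and $1-\vartheta$ of the period.

Terms containing derivatives of $\chi$ are $O(1/j)$, and they vanish where $\chi$ is locally $1$. Taking $j$ large proves the claim. In particular, as $\varepsilon\to0$, the mean of $\Theta(Zu)$ over $Q_1$ tends to $\int\Theta\,d\mu$ for every continuous $\Theta$.

**Step 2: staircases.** For $0<c<1/4$, let
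$$d(X,Y)=\min_{c\le\rho\le1/c}|\rho X-Y|.$$
First split $\delta_0$ into the four atoms $(\pm1,\pm1)$, each of mass $1/4$. For $s\ne0$ and either choice of sign, consider the two successive splittings
$$(s,\pm s)\to\{(\pm cs,\pm s),\ (2s,\pm s)\},\qquad(2s,\pm s)\to\{(2s,2cs),\ (2s,\pm2s)\}.$$
The fraction of the mass that reaches $(2s,\pm2s)$ is
$$\kappa_\pm=\frac{1\mp c}{2\mp c}\cdot\frac{1\mp2c}{2\mp2c},$$
which tends to $1/4$ as $c\to0$. The rest of the mass lands in $\{d=0\}$.

If $q>2$, fix $c$ with $2^q\kappa_+>1$, and iterate $j$ times from $(1,1)$. Then $\int d^q\,d\mu$ does not change, while $\int|X|^q\,d\mu\ge\frac14(2^q\kappa_+)^j\to\infty$.

If $q<2$, fix $c$ with $2^q\kappa_-<1$, and iterate $j$ times from both $(1,-1)$ and $(-1,1)$. Then $\int d^q\,d\mu\le C(2^q\kappa_-)^j\to0$, while $\int|X|^q\,d\mu\ge1/2$.

In either case, Step 1 gives, for each $k$, a function $u_k\in C_c^\infty(Q_1)$ and a measurable $\rho_k$ with values in $[c,1/c]$ such that
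$$\|\partial_tu_k\|_q>k\,\|\rho_k\partial_tu_k-\Delta u_k\|_q. \tag{6.1}$$
Since $\partial_tu_k$ is bounded, this strict inequality survives approximation of $\rho_k$ in $L_q(Q_1)$. We may therefore assume that $\rho_k-1\in C_c^\infty(Q_1)$, with the same bounds.

**Step 3: the continuity equation.** Fix $\psi\in C_c^\infty(\mathbb R^N\setminus[-1,1]^N)$ with $\int\psi=1$ and $|\psi|\le2^{-N-1}c$. Replace $\rho_k$ by
$$\rho_k(t,x)-\psi(x)\int(\rho_k(t,y)-1)\,dy.$$
This preserves (6.1) and the bounds $c\le\rho_k\le1/c$.

Now $\partial_t\rho_k$ has zero spatial integral at each time, and its support lies in a fixed cube $Q_\ell$. Integrating in one space variable at a time, we find $V_k\in C_c^\infty(Q_\ell)^N$ with $\partial_t\rho_k+\operatorname{div}V_k=0$.

Choose distinct points $(t_k,x_k)\in\Omega_T$ converging to a different point of $\Omega_T$. Choose $\varepsilon_k\in(0,2^{-k})$ so small that the cubes $Q_{\ell\varepsilon_k}(t_k,x_k)$ are disjoint and lie in $\Omega_T$, and that $\varepsilon_k^{1/k}\|V_k\|_\infty\le2^{-k}$. On the $k$-th cube put
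$$(\rho,V)(t,x)=(\rho_k,\ \varepsilon_k^{-1}V_k)\Big(\frac{t-t_k}{\varepsilon_k^2},\frac{x-x_k}{\varepsilon_k}\Big).$$
Elsewhere put $(\rho,V)=(1,0)$.

The $k$-th piece of $V$ has $L_\alpha(L_\beta)$-norm at most
$$C\varepsilon_k^{2/\alpha+N/\beta-1}\|V_k\|_\infty.$$
These numbers are summable whenever $2/\alpha+N/\beta>1$. In particular, the pieces of $V$ and of $\rho-1$ are summable in $L_1$, so $\partial_t\rho+\operatorname{div}V=0$ in distributions.

Put $v=V/\rho$. Since (6.1) is invariant under parabolic scaling, the rescaled functions $u_k$ violate every estimate of the stated form. ∎

**Remark 10.** The restriction $q\le q_0$ is necessary, both in Corollary 3 and in [PSZ, Theorem 6]. Let $q>q_0>N$, let $\Omega$ be the unit ball, and take
$$n=1,\qquad R=1,\qquad B=1+|x_1|^{1-1/q}.$$
Then $B$ is Hölder continuous and $\nabla B\in L_{q_0}$. Put $\phi(x_1)=\int_0^{x_1}B^{-1}$ and $u=t\,\zeta(x)\phi(x_1)$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $0$. The function
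$$\operatorname{div}(B\nabla(\zeta\phi))=2\partial_1\zeta+B'\phi\,\partial_1\zeta+B\phi\,\Delta\zeta$$
is bounded. So $u$ solves (1.1) with bounded $F$ and with $G=0$, $u_0=0$. By Corollary 3 it is the only solution in the class with space exponent $q_0$. But $\partial_1^2u=-tB'/B^2$ near $x=0$, and this is not in $L_q$. Hence there is no solution with space exponent $q$.
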